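\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ln}{\mathcal{L}_n}
\newcommand{\Nt}{\widetilde{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RV}{\mathrm{RV}}

\title{\bf Functional Limit Theorems for Hawkes Processes\\ by Pathwise Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horst and Xu showed that a critical Hawkes process whose kernel has a finite first moment converges, after rescaling, to an integrated CIR process without mean reversion. We give a one-page proof of this theorem under the same hypotheses. The compensator of the Hawkes process solves an order-preserving equation driven by a Poisson process. By Donsker's theorem the integrated CIR process nearly solves the same equation, and a first-crossing argument traps the compensator between two small time shifts of it. The same inequality turns the logarithmic Wasserstein bound of Horst and Xu into a polynomial one. We also include short proofs of their limit theorems for subcritical and strongly critical processes.

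\medskip
\noindent{\it MSC 2020 subject classifications:} Primary 60F17, 60G55; secondary 60J80.

\noindent{\it Keywords and phrases:} Hawkes process, CIR process, time change, comparison principle.
\end{abstract}

\section{Introduction}

Fix a constant $\mu_0>0$ and a non-zero kernel $\phi\in L^1(\R_+;\R_+)$. The associated \emph{Hawkes process} \cite{Hawkes} is the counting process $N$ that starts from zero and has intensity
\begin{equation}\label{intensity}
\Lambda(t)=\mu_0+\int_{(0,t)}\phi(t-s)N(ds),\qquad t\ge0.
\end{equation}
Horst and Xu \cite{HX} classified its behavior over long times by means of the two numbers
\[
m:=\int_0^\infty\phi(s)ds\qquad\text{and}\qquad\sigma:=\int_0^\infty s\phi(s)ds\in(0,\infty].
\]
\emph{Subcritical} processes ($m<1$) have Gaussian fluctuations around a deterministic trend. Under a regular variation condition, so do \emph{strongly critical} ones ($m=1$, $\sigma=\infty$). The central theorem of \cite{HX} concerns \emph{weakly critical} processes ($m=1$, $\sigma<\infty$). With no further assumption on $\phi$, it identifies the limit of $N(nt)/n^2$ as the integral of a CIR process. The purpose of this paper is to give an elementary proof of that theorem.

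\subsection{Literature review}

The proof in \cite{HX} has three stages. An exponential martingale and a change of measure express the Fourier--Laplace functional of $(N,\Lambda)$ through a nonlinear Volterra equation. The rescaled solutions of this equation are shown to converge to the solution of a Riccati equation. A martingale limit theorem then supplies the compensated process.

CIR limits for nearly unstable Hawkes processes with smooth kernels go back to Jaisson and Rosenbaum \cite{JR15}. For irregular kernels, the shortest route that we know from the literature is the compactness method of Jaisson and Rosenbaum \cite{JR16} and Abi Jaber \cite{AJ}. One finds the asymptotics of the resolvent, bounds moments, proves tightness, identifies the limiting martingale and its bracket, and concludes by uniqueness in law for the limiting equation. General multivariate scaling limits are given by Xu \cite{Xu} and by Szymanski and Xu \cite{SX}. Coutin, Massat and R\'eveillac \cite{CMR} couple a Poisson random measure with a Brownian sheet. They obtain a rate for the intensity itself in the supremum norm, for differentiable kernels with a finite second moment.

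Our argument builds on time changes. Kurtz \cite{Kurtz} approximated Markov chains by writing them as time-changed Poisson processes and replacing these by Brownian motions; see \cite{CMT} for an application to Markovian Hawkes systems. The work closest to ours is that of Caballero, P\'erez Garmendia and Uribe Bravo \cite{CPU}. They showed that strict increase of $g$ yields uniqueness and stability for the equation $c'=f\circ c+g$ with irregular $f$, and deduced scaling limits of Galton--Watson processes with immigration. Related time-change arguments appear in McCrickerd \cite{McC} for volatility models and in Abi Jaber, Attal and S\o jmark \cite{AAS} for continuous Volterra processes. The principle that monotonicity and consistency lead to convergence is familiar from numerical analysis \cite{BS}.

\subsection{Our contribution}

We address two questions.
\begin{itemize}
\item[(Q1)] \emph{Can the CIR limit be read off directly from the defining equation \eqref{intensity}?}
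\item[(Q2)] \emph{Does such an argument also measure the speed of convergence?}
\end{itemize}
Both have a positive answer. Our observation is that \eqref{intensity} should be integrated, but not inverted by means of the resolvent. The rescaled compensator $A_n$ then satisfies an equation $\Ln A_n(t)=\mu_0t$ which obeys a comparison principle, because $\phi\ge0$ and Poisson paths are non-decreasing. The integrated CIR process $A^*$ satisfies this equation up to a small error. Shifting time by $\eps$ changes the right-hand side by $\mu_0\eps$, which absorbs the error. The result is
\[
A^*(t-\eps_n)\le A_n(t)\le A^*(t+\eps_n),\qquad\eps_n\to0 .
\]
This answers (Q1). The only probabilistic inputs are Donsker's theorem for the Poisson process, in its almost sure form, and the two classical time-change theorems. We need no transform, resolvent, moment estimate or tightness argument, and no uniqueness theorem for the limit. Since $\eps_n$ is explicit, the same inequality answers (Q2).

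To cover the whole classification we also prove the limit theorems for the two Gaussian regimes. There we use the linear representation of Bacry et al.\ \cite{BDHM}, as does \cite{HX}, and claim only a shorter arrangement that treats both regimes at once. We do not revisit the Fourier--Laplace formulas and bounds of \cite{HX}, its rates for resolvents, its refinement for kernels of bounded variation, or its second-order expansions.

Section~\ref{S2} states the results. Section~\ref{S3} contains the entire proof of the main theorem and is independent of Sections~\ref{S4}--\ref{S6}, which treat the rate and the Gaussian regimes. The classical theorems that we quote are stated in the Appendix.

\medskip
\noindent{\bf Notation.} Functions of time are extended by zero to $(-\infty,0)$. We write
\[
\|f\|_T:=\sup_{t\le T}|f(t)|,\qquad \I_f(t):=\int_0^tf(s)ds,\qquad f*dF(t):=\int_{[0,t]}f(t-s)F(ds),
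\]
as well as $f*g:=f*d\I_g$ and $\I^2_f:=\I_{\I_f}$. The Skorokhod space of real functions on $\R_+$ is $\mathbf D$. The space of locally finite measures on $\R_+$ with the vague topology is $\mathbf M$, and a density is identified with its measure. The class of functions regularly varying at infinity with index $\alpha$ is $\RV_\alpha$. The letter $B$ stands for a standard Brownian motion, and constants $C$ never depend on $n$.

\section{Preliminaries and main results}\label{S2}

\subsection{Hawkes processes and their time changes}

Let $\Nt:=N-\I_\Lambda$ be the compensated process and $R:=\sum_{k\ge1}\phi^{*k}$ the resolvent, and put
\[
\Phi(t):=\int_t^\infty\phi(s)ds,\qquad\Psi_1(t):=\int_0^ts\phi(s)ds .
\]
Tonelli's theorem gives $\int_0^\infty\Phi(s)ds=\sigma$ and turns \eqref{intensity} into
\begin{equation}\label{integrated}
\I_\Lambda(t)=\mu_0t+\int_0^\infty N(t-s)\phi(s)ds,\qquad t\ge0.
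\end{equation}
The compensator $\I_\Lambda$ is continuous and tends to infinity. By Proposition~\ref{A1} there is a unit-rate Poisson process $\Pi$ with $N=\Pi\circ\I_\Lambda$. We denote its diffusive rescalings by
\begin{equation}\label{Wr}
W_r(x):=\frac{\Pi(r^2x)-r^2x}{r},\qquad x\ge0,\ r>0 .
\end{equation}

\subsection{Main results}

Theorem numbers from \cite{HX} refer to its arXiv version.

\subsubsection{Weakly critical processes: $m=1$ and $\sigma<\infty$}

Consider the rescaled processes
\[
\Lambda^{(n)}(t):=\frac{\Lambda(nt)}{n},\quad A_n(t):=\frac{\I_\Lambda(nt)}{n^2},\quad N^{(n)}(t):=\frac{N(nt)}{n^2},\quad\Nt^{(n)}(t):=\frac{\Nt(nt)}{n}.
\]
Let $\Lambda^*$ be the CIR process without mean reversion, that is, the non-negative solution of
\begin{equation}\label{CIR}
\sigma\Lambda^*(t)=\mu_0t+M^*(t),\qquad M^*(t):=\int_0^t\sqrt{\Lambda^*(s)}\,dB(s),\qquad t\ge0,
\end{equation}
and let $A^*:=\I_{\Lambda^*}$. The main theorem reads as follows.

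\begin{theorem}[{\cite[Theorem 2.10]{HX}}]\label{Main}
Suppose that $m=1$ and $\sigma<\infty$. As $n\to\infty$,
\[
X^{(n)}:=\big(\Lambda^{(n)},A_n,N^{(n)},\Nt^{(n)}\big)\longrightarrow X^*:=\big(\Lambda^*,A^*,A^*,M^*\big)\qquad\text{weakly in }\mathbf M\times\mathbf D^3.
\]
\end{theorem}

In \cite{HX} the speed of convergence is measured by the first of the two quantities
\[
\delta_n:=\frac1n+\sup_{t\in[0,T]}\Big|\frac{\I_R(nt)}{n}-\frac t\sigma\Big|,\qquad\rho_n:=\int_0^\infty\Big(\frac sn\wedge1\Big)\Phi(s)ds .
\]
We use the second, which is explicit in the kernel. It always tends to zero, and it is of order $1/n$ if $\phi$ has a finite second moment.

\begin{theorem}\label{Rate}
Suppose that $m=1$ and $\sigma<\infty$, and let $T>0$ and $\kappa\in(0,1/2)$. For every $n\ge1$ there is a coupling of $X^{(n)}$ and $X^*$ such that
\[
\E\big[\|A_n-A^*\|_T+\|N^{(n)}-A^*\|_T\big]\le C\rho_n^{\kappa},\qquad\E\big[\|\Nt^{(n)}-M^*\|_T\big]\le C\rho_n^{\kappa^2}.
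\]
Moreover, $\rho_n\le C\delta_n$.
\end{theorem}

\begin{remark}
Let $f\in C^1(\R_+;\mathbb C^4)$ with $f$ and $f'$ bounded by $K$, and write
$f*X:=f_1*X_1+f_2*X_2+f_3*dX_3+f_4*dX_4$.
We have $f_1*\Lambda^{(n)}=f_1*dA_n$, and $f_i*dY=f_i(0)Y+f_i'*Y$ by integration by parts. Hence Theorem~\ref{Rate} gives, for the Wasserstein distance,
\[
\sup_f\sup_{t\in[0,T]}d_{\rm W}\big(f*X^{(n)}(t),f*X^*(t)\big)\le CK\delta_n^{\kappa^2}.
\]
The corresponding bound in \cite[Theorem 2.12]{HX} is $C|\log\delta_n|^{-\kappa}$.
\end{remark}

\subsubsection{Subcritical processes: $m<1$}

\begin{theorem}[{cf.\ \cite[Theorem 2.9]{HX}}]\label{Sub}
Suppose that $m<1$ and that $\Psi_1(t)/\sqrt t$ has a limit $\Psi_*\in[0,\infty]$ at infinity.
\begin{enumerate}
\item[(1)] If $\Psi_*<\infty$, then weakly in $\mathbf D$,
\[
\sqrt n\Big(\frac{N(nt)}n-\frac{\mu_0t}{1-m}\Big)\to\sqrt{\frac{\mu_0}{(1-m)^3}}\,B(t)-\frac{2\mu_0\Psi_*}{(1-m)^2}\sqrt t .
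\]
\item[(2)] If $\Psi_*=\infty$ and $\Phi\in\RV_{-\alpha}$ with $\alpha\in[0,1/2]$, then locally uniformly in probability,
\[
\frac1{\Phi(n)}\Big(\frac{N(nt)}n-\frac{\mu_0t}{1-m}\Big)\to-\frac{\mu_0t^{1-\alpha}}{(1-\alpha)(1-m)^2}.
\]
\end{enumerate}
\end{theorem}

\subsubsection{Strongly critical processes: $m=1$ and $\sigma=\infty$}

\begin{theorem}[{cf.\ \cite[Theorem 2.14]{HX}}]\label{Strong}
Suppose that $m=1$, $\sigma=\infty$ and $\Phi\in\RV_{-\alpha}$ with $\alpha\in[0,1]$. Then $\sup_{t\in[0,T]}|N(nt)/\I^2_R(n)-\mu_0t^{1+\alpha}|\to0$ in $L^2$ for every $T>0$, and weakly in $\mathbf D$,
\[
\frac{n}{\I_R^2(n)^{3/2}}\big(N(nt)-\E[N(nt)]\big)\to\sqrt{\mu_0(1+\alpha)^3}\int_0^t(t-s)^\alpha s^{\alpha/2}dB(s).
\]
\end{theorem}

\begin{remark}
These two statements correct two constants in the arXiv version of \cite{HX}. That version omits the factor $2$ in Theorem~\ref{Sub}(1), which comes from \eqref{two} below. It also has $\sqrt{\mu_0(1+\alpha)}$ in Theorem~\ref{Strong}; the additional factor is $\lim_n n\I_R(n)/\I_R^2(n)=1+\alpha$.
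\end{remark}

\section{Weakly critical Hawkes processes}\label{S3}

Here we prove Theorem~\ref{Main}. Fix $T>0$. The martingale $M^*$ has quadratic variation $A^*$. Hence, by \eqref{Wr} and Proposition~\ref{A1}, there is a Brownian motion $W$ such that
\begin{equation}\label{clocks}
\Nt^{(n)}=W_n\circ A_n\qquad\text{and}\qquad M^*=W\circ A^*.
\end{equation}
Let $\mathscr C$ be the set of continuous functions $F:\R\to\R_+$ that vanish on $(-\infty,0]$. For $F\in\mathscr C$ put
\[
\Ln F(t):=nF(t)-\int_0^\infty P_n\big(F(t-s/n)\big)\phi(s)ds,\qquad P_n(x):=nx+W_n(x)=\frac{\Pi(n^2x)}n .
\]
Evaluating \eqref{integrated} at time $nt$ and dividing by $n$, we obtain
\begin{equation}\label{exact}
\Ln A_n(t)=\mu_0t,\qquad t\ge0 .
\end{equation}

\begin{lemma}[Comparison]\label{Comp}
Let $F,G\in\mathscr C$ and $\eps>0$. If $\Ln F(t)<\Ln G(t+\eps)$ for all $t\in[0,T]$, then $F(t)<G(t+\eps)$ for all $t\in[0,T]$.
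\end{lemma}

\begin{proof}
Otherwise there is a first $t\in[0,T]$ with $F(t)\ge G(t+\eps)$. Then $F(r)\le G(r+\eps)$ for all $r<t$, negative $r$ included. As $P_n$ is non-decreasing and $\phi\ge0$, these two inequalities give $\Ln F(t)\ge\Ln G(t+\eps)$, a contradiction.
\end{proof}

The next two statements hold path by path, for any coupling of $(W_n,A_n)$ with $(W,\Lambda^*)$. Let $\omega$ be the sum of the moduli of continuity of $\Lambda^*$ and $M^*$ on $(-\infty,T+1]$. It is bounded, and $\omega(0+)=0$. Set
\begin{equation}\label{eps}
\Delta_n:=\|W_n-W\|_{A^*(T+1)},\qquad\eps_n:=\frac1{\mu_0}\Big(\Delta_n+\int_0^\infty\omega(s/n)\big(\Phi(s)+\phi(s)\big)ds\Big).
\end{equation}

\begin{lemma}[Consistency]\label{Cons}
For all $t\in[0,T+1]$ we have $|\Ln A^*(t)-\mu_0t|\le\mu_0\eps_n$.
\end{lemma}

\begin{proof}
Since $\int\phi=1$ and $n\big(A^*(t)-A^*(t-s/n)\big)=\int_0^s\Lambda^*(t-u/n)du$, Tonelli's theorem gives the first line below. Since $\int\Phi=\sigma$, equation \eqref{CIR} gives the second:
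\begin{align*}
\Ln A^*(t)&=\int_0^\infty\Lambda^*(t-s/n)\Phi(s)ds-\int_0^\infty W_n\big(A^*(t-s/n)\big)\phi(s)ds,\\
\mu_0t&=\int_0^\infty\Lambda^*(t)\Phi(s)ds-\int_0^\infty M^*(t)\phi(s)ds .
\end{align*}
Subtract, and note that $W_n(A^*(t-s/n))$ is within $\Delta_n$ of $M^*(t-s/n)$ by \eqref{clocks}.
\end{proof}

\begin{corollary}\label{Sand}
If $\eps_n<1$, then $A^*(t-\eps_n)\le A_n(t)\le A^*(t+\eps_n)$ for all $t\in[0,T]$.
\end{corollary}

\begin{proof}
Let $\eps_n<\eps<1$. By \eqref{exact} and Lemma~\ref{Cons}, for $t\in[0,T]$,
\[
\Ln A_n(t)=\mu_0t<\Ln A^*(t+\eps)\qquad\text{and}\qquad\Ln A^*(t)<\mu_0(t+\eps)=\Ln A_n(t+\eps).
\]
Lemma~\ref{Comp} yields $A_n(t)<A^*(t+\eps)$ and $A^*(t)<A_n(t+\eps)$ on $[0,T]$. As $A^*$ vanishes at negative times, the latter implies $A^*(t-\eps)\le A_n(t)$ on $[0,T]$. Let $\eps\downarrow\eps_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Donsker's theorem (Proposition~\ref{A2}) we may realize the pairs $(W_n,A_n)$ and $(W,\Lambda^*)$ on one probability space so that $W_n\to W$ locally uniformly, almost surely. Then $\Delta_n\to0$, and so $\eps_n\to0$ by dominated convergence. Corollary~\ref{Sand} shows that $A_n\to A^*$ uniformly on $[0,T]$. Consequently, uniformly on $[0,T]$,
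\[
\Nt^{(n)}=W_n\circ A_n\to W\circ A^*=M^*\qquad\text{and}\qquad N^{(n)}=A_n+\Nt^{(n)}/n\to A^*.
\]
Finally, $A_n$ and $A^*$ are the distribution functions of the measures $\Lambda^{(n)}(t)dt$ and $\Lambda^*(t)dt$, so these measures converge weakly on $[0,T]$. Since $T$ is arbitrary, $X^{(n)}\to X^*$ almost surely in $\mathbf M\times\mathbf D^3$, and hence in law.
\end{proof}

\section{Elementary properties of Hawkes processes}\label{S4}

The remaining theorems need some standard facts about the renewal function $U:=1+\I_R$ on $\R_+$, whose measure is $U(dt)=\delta_0(dt)+R(t)dt$. This function is finite because $\int e^{-t}\phi(t)dt<1$ when $m\le1$. The representation in part (1) below is that of \cite{BDHM}.

\begin{lemma}\label{Elem}
Let $m\le1$ and $t\ge0$.
\begin{enumerate}
\item[(1)] We have $\E[N]=\mu_0\I_U$ and $N-\E[N]=\Nt*dU$. Moreover,
\[
\E\big[\|\Nt\|_t^2\big]\le4\mu_0\I_U(t),\qquad\E\big[\|N-\E[N]\|_t^2\big]\le4\mu_0U(t)^2\I_U(t).
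\]
\item[(2)] We have $(1-m)\I_U(t)+\Phi*U(t)=t$ and $U(t)\I_\Phi(t)\le2t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For locally bounded $f$ and $h$, iteration shows that $f\le h+\phi*f$ implies $f\le h*dU$, and likewise with equalities. Stopping \eqref{integrated} at the $k$-th event, we see that $f_k:=\E[N\wedge k]$ satisfies $f_k(t)\le\mu_0t+\phi*f_k(t)$. Hence $\E[N]\le\mu_0\I_U<\infty$, and $\Nt$ is a square-integrable martingale with $\E[\Nt^2]=\E[N]$.

Now write \eqref{integrated} as $N(t)=\mu_0t+\Nt(t)+\phi*N(t)$. This gives $N=\mu_0\I_U+\Nt*dU$, where the last term has mean zero. Doob's inequality and $\|\Nt*dU\|_t\le U(t)\|\Nt\|_t$ complete the proof of (1).

Integrating $U=1+\phi*U$ and using $\I_\phi=m-\Phi$ gives the identity in (2). As $U$ is non-decreasing, $U(t)\I_\Phi(t)\le\Phi*U(2t)\le2t$.
\end{proof}

\section{Speed of convergence}\label{S5}

\begin{proof}[Proof of Theorem~\ref{Rate}]
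We estimate the shift $\eps_n$ in \eqref{eps} and apply Corollary~\ref{Sand}.

\smallskip
\emph{Step 1: the size of the shift.} The coefficients of \eqref{CIR} have linear growth, so all moments of $\Lambda^*$ are bounded on $[0,T+1]$. By the Burkholder--Davis--Gundy inequality, $\E[|M^*(t)-M^*(r)|^p]\le C|t-r|^{p/2}$ on this interval for each $p\ge2$. By Proposition~\ref{A3}(2), the random variable
\[
H:=\sup_{h>0}\frac{\omega(h)}{(h\wedge1)^{\kappa}}
\]
has all moments. It dominates both $\|\Lambda^*\|_{T+1}$ and $\|M^*\|_{T+1}$.

Fix $n$, take $(\Pi,\beta,\Xi)$ from Proposition~\ref{A3}(1), and let $W(x):=\beta(n^2x)/n$. Adjoin $A_n$ to $W_n$ and $\Lambda^*$ to $W$ by Proposition~\ref{A2}(1). Then
\[
\Delta_n\le\frac{\Xi}{n}\log\big(2+n^2(T+1)H\big)\le C\,\Xi\,(1+H)\,n^{-1/2}.
\]
By Jensen's inequality, the integral in \eqref{eps} is at most $CH(\rho_n+\sigma/n)^\kappa$. Since $\rho_1/n\le\rho_n\le\sigma$, it follows that
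\begin{equation}\label{epsbound}
\eps_n\le C(1+\Xi)(1+H)\rho_n^\kappa .
\end{equation}
The laws of $\Xi$ and of $H$ do not depend on $n$, so $\eps_n/\rho_n^\kappa$ is bounded in $L^p$ for every $p<\infty$.

\smallskip
\emph{Step 2: the distance between the paths.} Suppose that $\eps_n<1$. By Corollary~\ref{Sand}, for each $t\in[0,T]$ there is a $t'$ with $|t'-t|\le\eps_n$ and $A_n(t)=A^*(t')$. Together with \eqref{clocks} this gives
\[
\|A_n-A^*\|_T\le H\eps_n,\qquad\|\Nt^{(n)}-M^*\|_T\le\Delta_n+\omega(\eps_n)\le(\mu_0+H)\eps_n^\kappa .
\]
By \eqref{epsbound}, the right-hand sides have expectations at most $C\rho_n^\kappa$ and $C\rho_n^{\kappa^2}$.

The event $\{\eps_n\ge1\}$ has probability at most $\E[\eps_n^2]\le C\rho_n^{2\kappa}$. Lemma~\ref{Elem}(2) gives $U(t)\le C(1+t)$, so $\|\Nt^{(n)}\|_T$, $N^{(n)}(T)$ and $A_n(T)$ are bounded in $L^2$ by Lemma~\ref{Elem}(1). By the Cauchy--Schwarz inequality, this event contributes at most $C\rho_n^\kappa$ to either expectation. The bound for $N^{(n)}$ follows from $\E[\|N^{(n)}-A_n\|_T]=\E[\|\Nt^{(n)}\|_T]/n\le C\rho_n$.

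\smallskip
\emph{Step 3: comparison of $\rho_n$ and $\delta_n$.} Let $L:=nT$ and $D(t):=U(t)-t/\sigma$, so that $|D|\le n\delta_n$ on $[0,L]$. By Lemma~\ref{Elem}(2),
\[
\sigma n\delta_n\ge\Phi*D(L)=L-\frac1\sigma\int_0^L(L-s)\Phi(s)ds=\frac1\sigma\int_0^\infty(s\wedge L)\Phi(s)ds\ge\frac{T\wedge1}{\sigma}\,n\rho_n .\qedhere
\]
\end{proof}

\section{Subcritical and strongly critical Hawkes processes}\label{S6}

In both regimes $U$ grows sublinearly. The clock $\I_\Lambda$ is then asymptotically deterministic, and Donsker's theorem applies without any comparison.

\begin{proposition}\label{Gauss}
Let $m\le1$ and $b_n:=\I_U(n)$. Suppose that $U\in\RV_\alpha$ with $\alpha\in[0,1]$ and that $U(t)=o(t)$. Then $\sup_{t\in[0,T]}|N(nt)/b_n-\mu_0t^{1+\alpha}|\to0$ in $L^2$ for every $T>0$, and weakly in $\mathbf D$,
\begin{equation}\label{CLT}
\frac{N(nt)-\E[N(nt)]}{U(n)\sqrt{b_n}}\to\sqrt{\mu_0(1+\alpha)}\int_0^t(t-s)^\alpha s^{\alpha/2}dB(s).
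\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{A4}(1), $b_n\sim nU(n)/(1+\alpha)$ and $\E[N(nt)]/b_n\to\mu_0t^{1+\alpha}$. The latter convergence is locally uniform by monotonicity. By Lemma~\ref{Elem}(1), the $L^2$-norms of $\|N-\E[N]\|_{nT}$ and $\|\Nt\|_{nT}$ are $O(U(n)\sqrt{b_n})$, which is $o(b_n)$ because $U(n)=o(n)$. This proves the first claim, both for $N$ and for $\I_\Lambda=N-\Nt$.

Let $r_n:=\sqrt{b_n}$. In the coupling of Proposition~\ref{A2}(2) we therefore have
\[
G_n(t):=\Nt(nt)/r_n=W_{r_n}\big(\I_\Lambda(nt)/b_n\big)\to G(t):=W(\mu_0t^{1+\alpha}),
\]
locally uniformly in probability. By Lemma~\ref{Elem}(1), the left-hand side of \eqref{CLT} is $G_n*dU_n$ with $U_n(s):=U(ns)/U(n)$. On $[0,T]$ the measures $dU_n$ converge weakly to $dU_*$, where $U_*(s):=s^\alpha$; for $\alpha=0$ this is the unit mass at zero. Hence, in probability,
\[
\|G_n*dU_n-G*dU_*\|_T\le U_n(T)\|G_n-G\|_T+\|G*dU_n-G*dU_*\|_T\to0.
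\]
The last term vanishes because the functions $G(t-\cdot)$, $t\in[0,T]$, form a compact subset of $C([0,T])$. Finally, $G*dU_*(t)=\int_0^t(t-s)^\alpha dG(s)$ by integration by parts, and $G$ has the same law as $\sqrt{\mu_0(1+\alpha)}\int_0^\cdot s^{\alpha/2}dB(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sub}]
Here $U(\infty)=1/(1-m)$. Proposition~\ref{Gauss} with index $0$ shows that $n^{-1/2}(N(nt)-\E[N(nt)])$ converges weakly to $\sqrt{\mu_0(1-m)^{-3}}B(t)$. It remains to study the mean. By Lemma~\ref{Elem},
\[
d(t):=\frac{\mu_0t}{1-m}-\E[N(t)]=\frac{\mu_0}{1-m}\,\I_\Phi*dU(t)\sim\frac{\mu_0}{(1-m)^2}\,\I_\Phi(t).
\]
The last step is dominated convergence, since $1-s/t\le\I_\Phi(t-s)/\I_\Phi(t)\le1$ by concavity. Tonelli's theorem gives $\I_\Phi(t)=\int_0^\infty(s\wedge t)\phi(s)ds=t\int_t^\infty\Psi_1(s)s^{-2}ds$, so that
\begin{equation}\label{two}
\frac{\I_\Phi(t)}{\sqrt t}=\int_1^\infty\frac{\Psi_1(tu)}{\sqrt{tu}}\,u^{-3/2}du\to2\Psi_*\in[0,\infty].
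\end{equation}
In case (1), it follows that $d(nt)/\sqrt n\to2\mu_0\Psi_*(1-m)^{-2}\sqrt t$. In case (2), Proposition~\ref{A4}(1) gives $\I_\Phi(t)\sim t\Phi(t)/(1-\alpha)$, and hence
\[
\frac{d(nt)}{n\Phi(n)}\to\frac{\mu_0t^{1-\alpha}}{(1-\alpha)(1-m)^2}.
\]
In this case $\sqrt n=o(n\Phi(n))$ by \eqref{two}, so the random part is negligible. Both limits for $d$ are locally uniform because $d$ is non-decreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Strong}]
Since $\I_\Phi(\infty)=\sigma=\infty$, Lemma~\ref{Elem}(2) gives $U(t)=o(t)$. It also gives $\I_\Phi*dU(t)=t$, so the Laplace--Stieltjes transforms satisfy $\widehat{\I}_\Phi(1/t)\,\widehat U(1/t)=t$. By Proposition~\ref{A4} we have $\I_\Phi\in\RV_{1-\alpha}$, and therefore $U\in\RV_\alpha$. Thus Proposition~\ref{Gauss} applies. As $U(\infty)=\infty$, its normalizations satisfy
\[
b_n=n+\I_R^2(n)\sim\I_R^2(n)\qquad\text{and}\qquad U(n)\sqrt{b_n}\sim(1+\alpha)\,\I_R^2(n)^{3/2}/n .\qedhere
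\]
\end{proof}

\appendix
\section{Classical results}

The proof of Theorem~\ref{Main} uses only the first two propositions. Their ingredients can be found in \cite{Kal}.

\begin{proposition}[Meyer, Papangelou; Dambis, Dubins--Schwarz]\label{A1}
A counting process with unit jumps and a continuous compensator $A$ such that $A(\infty)=\infty$ equals $\Pi\circ A$ for a unit-rate Poisson process $\Pi$. A continuous local martingale $M$ with $M(0)=0$ equals $W\circ\langle M\rangle$ for a Brownian motion $W$, possibly on an extended probability space.
\end{proposition}

\begin{proposition}[Transfer; Donsker, Skorokhod]\label{A2}
All random elements below take values in Polish spaces.
\begin{enumerate}
\item[(1)] Given a pair $(\xi,\eta)$ and a copy $\xi'$ of $\xi$, there is an $\eta'$ on an extended probability space such that $(\xi',\eta')$ has the law of $(\xi,\eta)$.
\item[(2)] Let $r_n\to\infty$, let $W_{r_n}$ be as in \eqref{Wr}, and let $W$ be a Brownian motion. Any pairs $(W_{r_n},Y_n)$, $n\ge1$, and $(W,Y)$ can be realized on one probability space, each with its own law, so that $W_{r_n}\to W$ locally uniformly, almost surely.
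\end{enumerate}
\end{proposition}

Part (2) is Donsker's theorem for the Poisson process combined with Skorokhod's representation theorem, after which $Y_n$ and $Y$ are adjoined by part (1). It asserts nothing about the convergence of $Y_n$.

\begin{proposition}[Koml\'os--Major--Tusn\'ady; Kolmogorov]\label{A3}\leavevmode
\begin{enumerate}
\item[(1)] {\rm\cite[Lemma 3.1]{Kurtz}} A unit-rate Poisson process $\Pi$ and a Brownian motion $\beta$ can be coupled so that $\Xi:=\sup_{x\ge0}|\Pi(x)-x-\beta(x)|/\log(2\vee x)$ has all moments.
\item[(2)] {\rm\cite[Theorem I.2.1]{RY}} Let $Y$ be a continuous process on a compact interval such that $\E[|Y(t)-Y(r)|^p]\le C_p|t-r|^{p/2}$ for all $p\ge2$. For every $\kappa\in(0,1/2)$, the $\kappa$-H\"older constant of $Y$ has all moments.
\end{enumerate}
\end{proposition}

\begin{proposition}[{Karamata; \cite[Sections 1.5 and 1.7]{BGT}}]\label{A4}\leavevmode
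\begin{enumerate}
\item[(1)] If $f\ge0$ is locally integrable and $f\in\RV_\gamma$ with $\gamma\ge-1$, then $\I_f\in\RV_{\gamma+1}$ and $tf(t)/\I_f(t)\to\gamma+1$.
\item[(2)] Let $F\ge0$ be non-decreasing and right-continuous, with $\widehat F(\lambda):=\int_{[0,\infty)}e^{-\lambda t}F(dt)$ finite for all $\lambda>0$. For $\gamma\ge0$, we have $F\in\RV_\gamma$ if and only if $\widehat F(1/\cdot)\in\RV_\gamma$.
\end{enumerate}
\end{proposition}

\end{document}
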